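\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}^{\hat\mu}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Gr}{\mathrm{Gr}}
\numberwithin{equation}{section}

\begin{document}
\title{Bubbles and monodromy of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
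We prove the monodromy property of Halle and Nicaise, in its strong form with Jordan blocks, for Calabi--Yau degenerations of any dimension whose singularities are removed by successive weighted rescalings at semi-quasi-homogeneous points. The main step uses Hodge theory: on every non-trivial lower deformation of a rational quasi-homogeneous isolated hypersurface singularity, the volume form has a non-zero period.
\\ MSC2020: 14J32, 14E18, 14D07, 32S40
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth, projective, geometrically connected variety of dimension $d$ over $K=\C((t))$, and let $\omega$ be a nowhere vanishing $d$-form on $X$. The \emph{motivic zeta function} $Z_{X,\omega}(T)$ records the motivic volumes of $X$ over the finite extensions of $K$. Halle and Nicaise asked whether $X$ always has the \emph{monodromy property}: is $\exp(2\pi i s_0)$ a monodromy eigenvalue of $X$ for each pole $s_0$ of $Z_{X,\omega}(\LL^{-s})$ \cite[2.7]{HN1}? They proved this for abelian varieties. In \cite{HN2} they showed that the order of the pole is then the size of a Jordan block, described the invariants involved by Hodge theory, and suggested that Hodge theory might lead to a proof for other Calabi--Yau varieties.

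For the largest pole, this was achieved in \cite{HN3}. It settles the question when $X$ has an equivariant Kulikov model, since there is then no other pole. The remaining poles are poorly understood. They have been treated by explicit calculation for certain $K3$ surfaces with a triple-point-free model \cite{Ja}, and for Lefschetz degenerations and a threefold of Cynk and van Straten \cite{LN}.

For the local monodromy conjecture there is a method that goes back to Loeser \cite{Lo}. One shows that the volume form induces a form that is not exact on the divisor responsible for the pole. Esterov \cite{Es} and Budur, Shi and Zuo \cite{BSZ} have recently carried this out for poles of high order and for the divisors of the log canonical modification, respectively. The first paper reduces the problem to curves, and the second uses positivity of the log canonical divisor. The divisors that we have to consider are of Fano type, so that neither argument applies.

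This paper gives a non-vanishing theorem for such divisors. Let $f_0$ be a quasi-homogeneous polynomial with an isolated rational singularity, and let $f$ be a non-trivial deformation of $f_0$ by terms of lower weight. We prove that $dx/df$ has a non-zero period on the affine hypersurface $f=0$, whatever the singularities of that hypersurface may be (Theorem \ref{thm-period}). The form $dx/df$ can have a pole of high order at infinity, so that the Hodge--Riemann relations say nothing about it directly. Instead, we observe that a fractional derivative of the periods on the fibers of $f$ lies in the smallest step of the Hodge filtration of an auxiliary variation of Hodge structure. If the periods on $f=0$ all vanished, this variation would have a section that is forbidden by Griffiths' curvature formula.

We apply this to equivariant models of $X$ that are Kulikov models away from finitely many rational hypersurface singularities of the special fiber. At a semi-quasi-homogeneous point, we rescale the coordinates until the smoothing becomes visible. The resulting \emph{bubble} is a hypersurface $f=0$ as above, and we repeat the construction at its singular points. We call the model \emph{conical} if all the points that we meet are semi-quasi-homogeneous. Our main result is that $X$ has the monodromy property if it has a conical model, and that a pole of order $m$ then gives a Jordan block of size at least $m$ in degree $d$ (Theorem \ref{thm-main}). There is no restriction on the dimension, on the corank or the Milnor number of the singularities, or on the number of steps. The proof also interprets the poles below the largest one: up to sign, they are orders of vanishing of periods of $\omega$ (Theorem \ref{thm-eigen}).

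We do not settle the question of Halle and Nicaise in general. The existence of a conical model is a real restriction; Remark \ref{rem-limit} explains where it is used.

Section \ref{sec-period} contains the non-vanishing theorem and is independent of motivic integration. In Section \ref{sec-poles} we construct the bubbles and locate the poles, and in Section \ref{sec-mon} we pass to monodromy.

\section{Preliminaries and notation}
We assume throughout that $d\geq 2$. We put $R(m)=\C[[t^{1/m}]]$ and $K(m)=\C((t^{1/m}))$, and we identify the Galois group of $K(m)/K$ with $\mu_m$. The valuation on $K^a=\bigcup_m K(m)$ is normalized by $\val(t)=1$. We fix a topological generator $\sigma$ of $\hat\mu=\varprojlim\mu_m$ and an embedding $\Q_\ell\to\C$. A subscript $s$ denotes the special fiber.

We denote by $\cM$ the Grothendieck ring of complex varieties with good $\hat\mu$-action, localized at the class $\LL$ of the affine line \cite[2.1]{LN}. In this ring, an equivariant affine bundle of rank $r$ over $Y$ has class $\LL^r[Y]$. A \emph{weak N\'eron model} of $X(m)=X\times_KK(m)$ is a smooth quasi-compact formal $R(m)$-scheme $\mathcal U$ with good $\mu_m$-action, together with an equivariant open immersion of its generic fiber into $X(m)^{\mathrm{rig}}$ whose image contains $X(K(m))$. If $\mathcal U_s^j$ is the union of the components of $\mathcal U_s$ along which $\omega$ has order $j$, then
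$$\int_{X(m)}|\omega|=\sum_j[\mathcal U_s^j]\LL^{-j}\in\cM$$
does not depend on $\mathcal U$ \cite{Ha}. By definition,
$$Z_{X,\omega}(T)=\sum_{m>0}\Big(\int_{X(m)}|\omega|\Big)T^m.$$
The monodromy property means that $Z_{X,\omega}(T)$ is a polynomial divided by a product of factors $1-\LL^aT^b$ for which $\exp(2\pi ia/b)$ is an eigenvalue of $\sigma$ on the $\ell$-adic cohomology of $X\times_KK^a$.

We compute the integrals by Edixhoven's method of fixed points \cite{Ed}, as in \cite{HN3}. Fix $m,N>0$, and put $\pi=t^{1/mN}$ and $H=\mathrm{Gal}(K(mN)/K(m))=\mu_N$. Let $\cW$ be a smooth quasi-compact formal $R(mN)$-scheme with good $\mu_{mN}$-action. Suppose that its generic fiber is equivariantly embedded in $X(mN)^{\mathrm{rig}}$ as an open subspace containing $X(K(m))$. At a point $y\in\cW_s^H$, choose \'etale coordinates $z_1,\ldots,z_d$ such that $H$ acts on $z_i$ by the same character as on $\pi^{a_i}$, with $0\leq a_i<N$. If $o(y)$ is the $\pi$-adic order of $\omega$ at $y$, we set
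$$j(y)=\frac{o(y)+\sum_ia_i}{N}-\#\{i\,|\,a_i\neq0\}.$$

\begin{lemma}\label{lem-fix}
We have
$$\int_{X(m)}|\omega|=\sum_j\big[\{y\in\cW_s^H\,|\,j(y)=j\}\big]\LL^{-j}.$$
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the $H$-fixed locus of the Weil restriction of $\cW$ to $R(m)$. It is smooth \cite[3.4]{Ed}, and $\mathcal U(R(m))=\cW(R(mN))^H=X(K(m))$, so that it is a weak N\'eron model. Above a neighbourhood of $y$, the functions $z_i'=z_i/\pi^{a_i}$ are \'etale coordinates on $\mathcal U$. Hence $\omega$ has order $(o(y)+\sum a_i)/N$ there. The fibers of $\mathcal U_s\to\cW_s^H$ are affine spaces, with the $z_i'$ such that $a_i\neq0$ as coordinates. A change of coordinates, or an element of $\mu_m$, replaces such a $z_i'$ by a linear combination of the $z_l'$ with $a_l=a_i$, plus a polynomial in those with $0<a_l<a_i$; the coefficients are functions on $\cW_s^H$. Thus $\mathcal U_s\to\cW_s^H$ is a tower of equivariant affine bundles.
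\end{proof}

\section{Periods of lower deformations}\label{sec-period}
\subsection{Vanishing cycles}
We write $x=(x_0,\ldots,x_d)$ and $dx=dx_0\wedge\cdots\wedge dx_d$. We give the variables rational weights $w_i\in\,]0,1/2]$, we denote by $w(\phi)$ the weight of a monomial $\phi$, and we put
$$\lambda=w_0+\cdots+w_d.$$
Let $f_0$ be a polynomial of weight one with an isolated singularity. A power series is \emph{semi-quasi-homogeneous} if, for some weights and in suitable coordinates, it is the sum of such an $f_0$ and terms of weight greater than one.

Let $f$ be a holomorphic function with an isolated critical point, with critical value $c$. We denote by $\widetilde\alpha\in\,]0,d+1[$ its smallest spectral number. We will use the following facts; see also \cite{AGV}.
\begin{enumerate}
\item[(V1)] For a vanishing cycle $\delta$, the period $P_\delta(v)=\int_{\delta(v)}dx/df$ on the fiber $f=v$ is a convergent series in terms $(v-c)^{\alpha-1}\log^j(v-c)$. Here $\alpha\geq\widetilde\alpha$, and $\exp(2\pi i\alpha)$ is an eigenvalue of the local monodromy \cite{Ma,Va}.
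\item[(V2)] If $h\,dx/df$ has period zero on all vanishing cycles, then $h$ belongs to the Jacobian ideal, because the Brieskorn lattice is torsion free \cite{Se}. In particular, some $P_\delta$ is non-zero.
\item[(V3)] The critical points of a small deformation of $f$ have smallest spectral number at least $\widetilde\alpha$ \cite{St2}. In the semi-quasi-homogeneous case, $\widetilde\alpha=\lambda$. The singularity $f=c$ is rational if and only if $\widetilde\alpha>1$ \cite{Sa}.
\end{enumerate}

Let $V$ be a $d$-dimensional hypersurface with isolated rational singularities, and let $\omega_0$ be a section of its dualizing sheaf. On a log resolution $\widetilde V$ with exceptional divisor $E$, the form $\omega_0$ is holomorphic and restricts to zero on $E$. It therefore defines a class
$$[\omega_0]\in H^d(\widetilde V,E;\C)=H^d(V,\C),$$
which is independent of the resolution. The following lemma is a variant of an argument of Malgrange \cite[\S4]{Ma}.

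\begin{lemma}\label{lem-limit}
Let $\mathbb B\subset\C^{d+1}$ be a compact ball with smooth real analytic boundary, and let $F(x,\tau)$ and $e(x,\tau)$ be holomorphic near $\mathbb B\times\{0\}$. Put $V_\tau=\{x\in\mathbb B\,|\,F(x,\tau)=0\}$ and $\omega_\tau=e\,dx/dF$. Assume that $V_0$ has isolated rational singularities and is smooth and transversal along $\partial\mathbb B$, and that $V_\tau$ is smooth for small $\tau\neq0$. Then the specialization map $\mathrm{sp}:H_d(V_\tau)\to H_d(V_0)$ is surjective, and for every flat family $\gamma(\tau)\in H_d(V_\tau)$ over $\tau>0$ we have
$$\lim_{\tau\to0}\int_{\gamma(\tau)}\omega_\tau=\langle[\omega_0],\mathrm{sp}(\gamma)\rangle.$$
\end{lemma}
\begin{proof}
Surjectivity holds because the Milnor fibers at the singular points of $V_0$ are $(d-1)$-connected. After extracting a root of $\tau$, we can find a semistable resolution $\mathcal Y$ of the total space which is an isomorphism away from these points \cite{KKMS}. The singularities of $V_0$ are canonical. By inversion of adjunction \cite[5.50]{KM}, the form $\omega_\tau$ vanishes along every exceptional divisor, as a logarithmic relative form.

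Take local coordinates on $\mathcal Y$ with $\tau=y_0\cdots y_l$. If the strict transform of $V_0$ meets the chart, let it be $y_0=0$. Then $y_1,\ldots,y_l$ define exceptional divisors, so that $\omega_\tau$ is the restriction of a holomorphic form $g\,dy_1\wedge\cdots\wedge dy_d$. Moreover, $g$ is divisible by $y_0$ if $y_0=0$ is exceptional. Using a partition of unity, we find a smooth $d$-form $\Theta$ on $\mathcal Y$ which restricts to $\omega_\tau$ on $V_\tau$, to $\omega_0$ on the strict transform of $V_0$, and to zero on the exceptional divisors.

By triangulation, there is a compact subanalytic $(d+1)$-chain $\Gamma$ over an interval $[0,\tau_0]$ whose slices represent $\gamma(\tau)$ and whose boundary over $0$ lifts $\mathrm{sp}(\gamma)$. By Stokes' formula, the difference between $\int_{\gamma(\tau)}\omega_\tau$ and $\langle[\omega_0],\mathrm{sp}(\gamma)\rangle$ is the integral of $d\Theta$ over the part of $\Gamma$ above $]0,\tau]$. This tends to zero.
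\end{proof}

The last paragraph also shows that the periods of a holomorphic $d$-form on the ambient space remain bounded. This requires no rationality assumption.

\subsection{The non-vanishing theorem}
Fix monomials $\phi_1,\ldots,\phi_\mu$ that form a basis of the Jacobian algebra of $f_0$.

\begin{definition}
A \emph{lower deformation} of $f_0$ is a polynomial
$$f=f_0+\sum_{w(\phi_a)<1}c_a\phi_a\qquad(c_a\in\C).$$
It is \emph{non-trivial} if $f\neq f_0$.
\end{definition}

The leading forms of the partial derivatives of $f$ are a regular sequence. Hence the $\phi_a$ are also a basis of $\C[x]/(\partial_0f,\ldots,\partial_df)$, and the Milnor numbers of the critical points of $f$ add up to $\mu$. We denote by $\Delta$ the set of critical values.

The polynomial $v^{-1}f(v^{w_0}x_0,\ldots,v^{w_d}x_d)$ tends to $f_0$ as $v\to\infty$. This has three consequences. First, $\widetilde\alpha\geq\lambda$ at every critical point of $f$, by (V3). Second, the fibers of $f$ over a bounded set are transversal to all large weighted spheres. In particular, $f$ is a locally trivial fibration over $\C\setminus\Delta$, and its fibers retract onto their intersection with a large weighted ball. Third, all periods of $dx/df$ on $f^{-1}(v)$ are $O(|v|^{\lambda-1})$ as $v\to\infty$. Estimates for multivalued functions are always meant on sectors.

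\begin{lemma}\label{lem-crit}
A non-trivial lower deformation has a non-zero critical value.
\end{lemma}
\begin{proof}
Assume that $\Delta=\{0\}$, and let $\delta$ be a vanishing cycle. The series in (V1) then converges on all of $\C^*$. Its exponents are at least $\lambda-1$, and it is $O(|v|^{\lambda-1})$ at infinity. Thus $P_\delta(v)$ is a constant multiple of $v^{\lambda-1}$.

Let $\mathcal E=\sum w_ix_i\partial_i$ and $\theta=\iota_{\mathcal E}dx$, so that $d\theta=\lambda\,dx$ and $df\wedge\theta=\mathcal E(f)\,dx$. The function $\int_{\delta(v)}\theta$ tends to zero with $v$ and has derivative $\lambda P_\delta(v)$. It is therefore equal to $vP_\delta(v)$. This says that $(f-\mathcal E(f))\,dx/df$ has period zero on $\delta$. By (V2), applied at each critical point, the polynomial
$$f-\mathcal E(f)=\sum(1-w(\phi_a))c_a\phi_a$$
lies in the Jacobian ideal of $f$. Hence all $c_a$ vanish.
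\end{proof}

If $\lambda>1$, then all fibers of $f$ have rational singularities, by (V3).

\begin{theorem}\label{thm-period}
Assume that $\lambda>1$, and let $f$ be a non-trivial lower deformation of $f_0$. Then the class of $dx/df$ in $H^d(f^{-1}(0),\C)$ is non-zero.
\end{theorem}

The proof occupies the rest of this section.

\subsection{An auxiliary variation of Hodge structure}
We choose a rational number $\epsilon\in\,]0,1[$ and put $\beta=\lambda+\epsilon$. We require that $\exp(2\pi i\beta)$ is different from $1$ and from the local monodromy eigenvalues of $f_0$ and of all critical points of $f$. Let $N$ be a common denominator of $\epsilon$ and the $w_i$, and put
$$k=\lceil\beta\rceil,\qquad a=N(k-\beta)\in\{1,\ldots,N-1\}.$$
For $u\in\C\setminus\Delta$, consider the smooth affine hypersurface
$$A_u=\{(x,z)\,|\,z^N=f(x)-u\}$$
and its closure $Y_u$ in the weighted projective space $\mathbb P(Nw_0,\ldots,Nw_d,1,1)$ with coordinates $x,z,x_\infty$. The $Y_u$ form a family of quasi-smooth hypersurfaces of dimension $d+1$. The group $\mu_N$ acts on the coordinate $z$. Let $\chi$ be the character by which it acts on $z^a$. The eigenspaces
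$$\cV_u=H^{d+1}(Y_u,\C)_\chi$$
form a direct summand $\cV$ of a polarized variation of Hodge structure on $\C\setminus\Delta$.

The divisor $Y_u\setminus A_u$ is the union of a locus fixed by $\mu_N$ and of the Milnor fiber $f_0=1$, on which $\mu_N$ acts by monodromy. By our choice of $\beta$, the character $\chi$ does not occur in its cohomology. The Gysin sequence gives $\cV_u=H^{d+1}(A_u,\C)_\chi$. We can thus define a holomorphic section of $\cV$ by
$$\eta=\nabla_{\partial_u}^k[z^a\,dx].$$

\begin{lemma}\label{lem-top}
If $p=d+2-k$, then $F^{p+1}\cV=0$ and $\eta$ is a section of $F^p\cV$.
\end{lemma}
\begin{proof}
Let $G$ be the homogenization of $z^N-f+u$, and let $\Omega$ be the contraction of $dx\wedge dz\wedge dx_\infty$ with the Euler field. By the theorem of Griffiths and Steenbrink \cite{St1}, the step $F^{d+2-j}$ of the primitive cohomology of $Y_u$ is spanned by the residues of the forms
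$$\frac{\phi(x)\,z^{a'-1}x_\infty^{b-1}\,\Omega}{G^j},\qquad w(\phi)+\lambda+\frac{a'}N+\frac bN=j,$$
where $\phi$ is a monomial and $a',b\geq1$. Such a form has character $\chi$ if and only if $a'\equiv a\bmod N$. In that case $a'\geq a$, so that $j>\lambda+k-\beta=k-\epsilon$. This excludes $j\leq k-1$ and proves the first assertion.

For $j=k$, we can take $\phi=1$, $a'=a$ and $b=N\epsilon$. On $A_u$, up to non-zero constants, the residue of this form is the $(k-1)$-st derivative of
$$\mathrm{Res}\,\frac{z^{a-1}dz\wedge dx}{z^N-f+u}=\frac1Nz^{a-N}dx.$$
Since $\nabla_{\partial_u}[z^adx]=-(a/N)[z^{a-N}dx]$, that residue is a non-zero multiple of $\eta$.
\end{proof}

Fix $c\in\Delta$. For $b>0$, we denote by
$$I^bP(u)=\frac1{\Gamma(b)}\int_c^u(u-v)^{b-1}P(v)\,dv$$
the Riemann--Liouville integral. Let $\delta$ be a vanishing cycle of $f$ at a critical point over $c$. The thimble swept out by $\delta(v)$, for $v$ between $c$ and $u$, has $N$ lifts to $A_u$ with a common boundary. Their combination with coefficients given by $\chi^{-1}$ is a cycle $\widetilde\delta$. By the theorem of Sebastiani and Thom, these cycles span the part of the vanishing homology of $A_u$ at $u=c$ that pairs with $\cV$. The period of $z^adx$ on $\widetilde\delta$ is a non-zero multiple of $I^{k-\beta+1}P_\delta$. After rescaling $\widetilde\delta$, we obtain
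\begin{equation}\label{eq-Q}
Q_\delta(u):=\langle\eta(u),\widetilde\delta\rangle=\partial_u^kI^{k-\beta+1}P_\delta(u).
\end{equation}
Thus $Q_\delta$ is the derivative of order $\beta-1$ of $P_\delta$. The operator in \eqref{eq-Q} sends $(v-c)^{\alpha-1}$ to
$$\frac{\Gamma(\alpha)}{\Gamma(\alpha-\beta+1)}(u-c)^{\alpha-\beta},$$
and its effect on logarithmic terms is found by differentiating in $\alpha$. By (V1), the exponents $\alpha-\beta$ in $Q_\delta$ are not integers, and they are at least $-\epsilon>-1$. Integrating term by term, we find
\begin{equation}\label{eq-inv}
P_\delta=I^{\beta-1}Q_\delta.
\end{equation}

\begin{lemma}\label{lem-growth}
Near each $c\in\Delta$, the periods of $\eta$ are $O(|u-c|^{-\epsilon}\,|\log|u-c||^C)$ for some constant $C$. At infinity, they are $O(|u|^{-\epsilon})$.
\end{lemma}
\begin{proof}
Let $\Phi$ be a period of $z^adx$, and let $M$ be the monodromy around $c$. Then $(M-1)\Phi$ is a linear combination of the series $I^{k-\beta+1}P_\delta$. Their exponents are not integers, so that $M-1$ is invertible on their span. Hence $\Phi$ is the sum of such a combination and a single-valued function. The latter is bounded, by the remark after Lemma \ref{lem-limit}, and thus holomorphic at $c$. Differentiating $k$ times gives the first estimate.

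For the second, substitute $u^{w_i}x_i$ for $x_i$ and $u^{1/N}z$ for $z$. Then $Y_u$ tends to the quasi-smooth hypersurface $z^N=f_0-x_\infty^N$. The rational form whose residue is $\eta$ becomes $u^{\lambda+a/N-k}=u^{-\epsilon}$ times a form that has a limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-period}]
Assume that the class vanishes. By Lemma \ref{lem-limit}, all periods of $dx/df$ on $f^{-1}(v)$ tend to zero as $v\to0$ along a ray. We put $r=\beta-1$; note that $r-\epsilon=\lambda-1>0$.

\vspace{5pt}
{\em Claim 1: There is a single-valued holomorphic section $\xi$ of $\cV$ on $\C^*\setminus\Delta$ such that
\begin{equation}\label{eq-xi}
u\nabla_{\partial_u}\xi+r\xi=\eta,
\end{equation}
and such that the periods of $u^\epsilon\xi$ have at most logarithmic growth at all points of $\Delta\cup\{0,\infty\}$.}

Equation \eqref{eq-xi} says that $u^r\xi$ is a primitive of $u^{r-1}\eta\,du$. Near zero, we put
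$$\xi(u)=u^{-r}\int_0^uv^{r-1}\eta(v)\,dv,$$
integrating along the radius in a flat frame. By Lemma \ref{lem-growth}, this converges and has the required growth. It is single-valued.

For each non-zero $c\in\Delta$, choose a simple path $\ell_c$ from $0$ to $c$, straight near its ends, such that the paths meet only at $0$. Small discs around these points, joined by the paths, form a deformation retract of $\C$. It suffices to continue $\xi$ along $\ell_c$ and to show that it is single-valued around $c$. There we have
$$u^r\xi(u)=e_c+\int_c^uv^{r-1}\eta(v)\,dv,\qquad e_c=\int_{\ell_c}v^{r-1}\eta(v)\,dv,$$
where $e_c$ is flat. The second term is single-valued and has bounded periods, since $\epsilon<1$. So we must show that $e_c$ is invariant under the monodromy around $c$, and for this it suffices that $\langle e_c,\widetilde\delta\rangle=0$ for all vanishing cycles $\delta$ over $c$.

Continuing \eqref{eq-inv} along $\ell_c$, we get
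$$\Gamma(r)P_\delta(u)=\int_c^u(u-v)^{r-1}Q_\delta(v)\,dv.$$
Let $u$ tend to $0$ on $\ell_c$. On the straight part near $0$ we have $|v|\geq|v-u|$. For any $\epsilon'$ with $\epsilon<\epsilon'<r$, Lemma \ref{lem-growth} shows that the integrand is $O(|v-u|^{r-1-\epsilon'})$ there, uniformly in $u$. We may therefore pass to the limit under the integral. The right hand side tends to a non-zero multiple of $\langle e_c,\widetilde\delta\rangle$, and the left hand side tends to zero by assumption. Hence $\xi$ is single-valued. Finally, the periods of $u^r\xi$ are $O(|u|^{r-\epsilon})$ at infinity. This proves the claim.

\vspace{5pt}
We now pull everything back by $u=y^N$, so that $\xi'=u^\epsilon\xi$ and $\eta'=u^\epsilon\eta$ are single-valued. They satisfy
\begin{equation}\label{eq-xi2}
u\nabla_{\partial_u}\xi'+(r-\epsilon)\xi'=\eta'.
\end{equation}
By the theorem of the fixed part \cite[7.22]{Sch}, the pullback of $\cV$ is the orthogonal direct sum of a constant variation and a variation $\cV'$ without non-zero global flat sections.

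\vspace{5pt}
{\em Claim 2: The component $\xi''$ of $\xi'$ in $\cV'$ is zero.}

Otherwise, let $q$ be the largest integer such that $\xi''$ is a section of $F^q$, and let $e\neq0$ be its image in $\Gr_F^q\cV'$. By Lemma \ref{lem-top}, we have $q\leq p$, and $\eta'$ lies in $F^q$. By \eqref{eq-xi2}, $\nabla\xi''$ also lies in $F^q$. Thus $e$ is killed by the Higgs field $\vartheta:\Gr_F^q\to\Gr_F^{q-1}\otimes\Omega^1$.

We argue as in Schmid's proof of the theorem of the fixed part; this negativity of the kernel of $\vartheta$ is studied in \cite{Zuo}. By Griffiths' curvature formula, $\log\|e\|$ is subharmonic for the Hodge norm \cite[\S7]{Sch}. The norms of multivalued flat sections grow at most like a power of the logarithm at the punctures \cite[6.6]{Sch}. By Claim 1, so does $\|e\|$. Hence $\log\|e\|$ extends to a subharmonic function on $\mathbb P^1$, and it is constant. If $D'$ is the $(1,0)$-part of the Chern connection, the curvature formula gives
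$$0=\partial_y\partial_{\bar y}\|e\|^2=\|D'e\|^2+\|\vartheta^*e\|^2.$$
Since the flat connection is $D'+\bar\partial+\vartheta+\vartheta^*$, the smooth section of $\cV'$ that corresponds to $e$ under the Hodge decomposition is flat. This contradiction proves the claim.

\vspace{5pt}
By \eqref{eq-xi2}, the section $\eta'$ takes its values in the constant summand. In particular, all periods of $\eta$ are single-valued around every $c\neq0$. But $f$ has a critical value $c\neq0$ by Lemma \ref{lem-crit}, and by (V2) there is a vanishing cycle $\delta$ over $c$ with $P_\delta\neq0$. By \eqref{eq-inv}, the period $Q_\delta$ is a non-zero series, and none of its exponents is an integer. This is a contradiction.
\end{proof}

\section{Bubbles and poles}\label{sec-poles}
\subsection{Conical models}\label{subsec-conical}
\begin{definition}\label{def-adm}
An \emph{admissible model} of $X$ is a flat projective $R(n)$-scheme $\cX$ with $\mu_n$-action, for some $n>0$, with an equivariant isomorphism between its generic fiber and $X(n)$, and with a finite stable set $S\subset\cX_s$, such that:
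\begin{enumerate}
\item $\cX\setminus S$ is regular, its special fiber is a reduced strict normal crossings divisor, and distinct components in the same orbit are disjoint;
\item at each point of $S$, the special fiber $\cX_s$ has an isolated rational hypersurface singularity;
\item the relative dualizing sheaf of $\cX$ is trivial.
\end{enumerate}
\end{definition}

We denote by $\nu_0$ the rational number such that $t^{-\nu_0}\omega$ generates the relative dualizing sheaf, and by $m_0$ the largest number of components of $\cX_s$ that pass through one point. If $S$ is empty, then $\cX$ is an equivariant Kulikov model in the sense of \cite{HN3}.

Let $P\in S$ be a point where $\cX_s$ is semi-quasi-homogeneous, and let $G_P\subset\mu_n$ be its stabilizer. We put $\tau=t^{1/n}$.

\begin{lemma}\label{lem-normal}
We can write $\widehat{\mathcal O}_{\cX,P}=R(n)[[x]]/(F)$, where the $x_i$ and $F$ are eigenvectors for $G_P$ and
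$$F=g+\sum_{a=1}^\mu s_a\phi_a,\qquad s_a\in\tau R(n).$$
Here $g\in\C[[x]]$ is the sum of $f_0$ and terms of weight greater than one, and $f_0$ and the $\phi_a$ are as in Section \ref{sec-period}. Moreover, $s_a\neq0$ for some $a$ with $w(\phi_a)<1$.
\end{lemma}
\begin{proof}
Choosing eigenvectors that generate the maximal ideal minimally, we write $\widehat{\mathcal O}_{\cX_s,P}$ equivariantly as a quotient of a power series ring in $d+1$ variables. Since the weights are at most $1/2$, every automorphism of that ring which preserves the ideal of a semi-quasi-homogeneous series preserves the weight filtration \cite[\S2]{GHP}. We choose homogeneous generators of the associated graded ring that are eigenvectors, and lift them to eigenvectors $x_i$. Lifting further to $\widehat{\mathcal O}_{\cX,P}$, we get a presentation in which $F$ is an eigenvector whose reduction $g$ has the required shape.

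The $\phi_a$ are also a basis of the Jacobian algebra of $g$ \cite{AGV}. Suppose that $F$ has the desired form up to a term $\tau^jh(x)$ and terms divisible by $\tau^{j+1}$, with $j\geq1$. Write $h=\sum h_i\partial_ig+\sum c_a\phi_a$, where we may assume that each summand has the same character as $h$. The equivariant substitution $x_i\mapsto x_i-\tau^jh_i$ gives the desired form modulo $\tau^{j+1}$, and these substitutions converge.

If the last assertion failed, then $F$ would lie in $(x)^2$, contradicting the smoothness of $X$.
\end{proof}

We put
$$\rho=\min_{w(\phi_a)<1}\frac{\val(s_a)}{1-w(\phi_a)}>0,$$
and we enlarge $n$ so that $n\rho$ and the $n\rho w_i$ are integers. For rational $\kappa\in\,]0,\rho]$, the series
$$F_\kappa(x)=t^{-\kappa}F(t^{\kappa w_0}x_0,\ldots,t^{\kappa w_d}x_d)$$
has integral coefficients that tend to zero. Its reduction is $f_0$ if $\kappa<\rho$, and it is a non-trivial lower deformation $f$ of $f_0$ if $\kappa=\rho$. In the rescaled coordinates,
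\begin{equation}\label{eq-weight}
\omega=t^{\nu_0+\kappa(\lambda-1)}\,e\,dx/dF_\kappa,
\end{equation}
where the reduction of $e$ is a non-zero constant. Note that $\lambda>1$, by (V3).

\begin{definition}
The \emph{bubble} at $P$ is the formal scheme
$$\cB=\mathrm{Spf}\,R(n)\langle x\rangle/(F_\rho).$$
Its \emph{weight} is $\nu(\cB)=\nu_0+\rho(\lambda-1)$.
\end{definition}

Similar rescalings describe the bubbles of degenerating K\"ahler metrics \cite{Od}, whence the name. We construct the bubble at one point of each orbit and transport it to the others, so that $\mu_n$ acts on the disjoint union of the bubbles.

The special fiber of $\cB$ is $f^{-1}(0)$. Its singularities are isolated and rational, and their Milnor numbers are smaller than $\mu$, by Lemma \ref{lem-crit}. At those that are semi-quasi-homogeneous, we repeat the construction, with $\cB$ and $\nu(\cB)$ in place of $\cX$ and $\nu_0$. The process stops after finitely many steps. All the formal schemes that it produces are called bubbles of $\cX$. The weight increases strictly at each step.

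\begin{definition}
The admissible model $\cX$ is \emph{conical} if, for some choice of coordinates in this process, all points of $S$ and all singular points of the special fibers of the bubbles are semi-quasi-homogeneous.
\end{definition}

\subsection{The poles of the motivic zeta function}
\begin{prop}\label{prop-poles}
Let $\cX$ be a conical model of $X$, and let $\Lambda$ be the set of weights of its bubbles. If $N$ is sufficiently divisible, then
$$(1-\LL^{-N\nu_0}T^N)^{m_0}\prod_{\nu\in\Lambda}(1-\LL^{-N\nu}T^N)\cdot Z_{X,\omega}(T)\ \in\ \cM[T].$$
\end{prop}
\begin{proof}
Let $\cX$ be defined over $R(n_0)$, and choose a multiple $n$ of $n_0$ over which all bubbles are defined. Write all the weights $w_i$ that occur as $q_i/D$, with a common denominator $D$. Let $N$ be divisible by $nD$ times the product of all the $q_i$. For each $m>0$, we define a formal scheme $\cW$ as in Lemma \ref{lem-fix}, as a disjoint union of pieces of three types. Recall that $\pi=t^{1/mN}$. The map $H=\mu_N\to\mu_n$ only depends on $m$ modulo $N$.

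\vspace{5pt}
{\em The semistable part.} Let $J$ be a set of components of $\cX_s$, and let $E_J^o$ be the corresponding open stratum of $\cX_s\setminus S$. Take $k\in\Z_{>0}^J$ with $\sum k_j=mN/n_0$. If the $y_j$ are local equations of the components, then the points that specialize to $E_J^o$ and satisfy $|y_j|=|\pi|^{k_j}$ form the generic fiber of a smooth formal scheme, on which the $y_j/\pi^{k_j}$ are units. The order of $\omega$ on it is $mN\nu_0$. Its special fiber is a $\Gm^{|J|-1}$-torsor over $E_J^o$, contained in the product of the normal bundles and independent of $m$ and $k$. An element $\zeta\in\mu_{mN}$ acts by the action induced by $\cX$, followed by the scalars $\zeta^{-k_j}$ on the normal coordinates.

We treat the sets $J$ in one orbit together; by Definition \ref{def-adm}(1), they are canonically identified with each other. The $H$-action only depends on $(m,k)$ modulo $N$. Each level set of the function $j(y)$ on the fixed locus is the full preimage of a subvariety $E$ of the base. Forgetting one normal coordinate identifies it with a product of punctured equivariant line bundles over $E$. Its class is thus $(\LL-1)^{|J|-1}[E]$, where $\hat\mu$ acts on $E$ through $\mu_{n_0}$. This class only depends on $(m,k)$ modulo $N$.

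The pairs $(m,k)$ are the interior lattice points of the simplicial cone spanned by the vectors $(N,(N^2/n_0)e_j)$, $j\in J$, where $(e_j)$ is the standard basis. Translation by one of these vectors multiplies the contribution to $Z_{X,\omega}(T)$ by $\LL^{-N\nu_0}T^N$. So the total contribution is a polynomial divided by $(1-\LL^{-N\nu_0}T^N)^{|J|}$.

\vspace{5pt}
{\em The bubbles.} For each bubble $\cB$, we take the smooth locus of its base change to $R(mN)$. The order of $\omega$ on it is $mN\nu(\cB)$, and $\mu_{mN}$ acts on the special fibers through $\mu_n$. An orbit of bubbles therefore contributes a polynomial divided by $1-\LL^{-N\nu(\cB)}T^N$.

\vspace{5pt}
{\em The necks.} Let $\cB$ be the bubble at a point $P$. Denote its weight by $\nu$, and denote by $\nu'<\nu$ the weight of the bubble that contains $P$ (or $\nu_0$, if $P\in S$). Put $k_\cB=N\rho/D$. For each integer $k$ with $0<k<mk_\cB$, we set $\kappa=kD/mN$ and take the formal scheme $F_\kappa=0$ over $R(mN)$, with the origin removed. It is smooth, with special fiber
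$$C=f_0^{-1}(0)\setminus\{0\}.$$
By \eqref{eq-weight}, the order of $\omega$ on it is $mN\nu'+kD(\lambda-1)$.

The group $\Gm$ acts on $C$ with weights $q_i$. On the disjoint union of the cones $C$ in one orbit, this action commutes with the action of $\mu_n$ given by Lemma \ref{lem-normal}. An element $\zeta\in\mu_{mN}$ acts by its image in $\mu_n$, followed by $\zeta^{-k}\in\Gm$. Again, the $H$-action only depends on $(m,k)$ modulo $N$. Each level set $C'$ of $j(y)$ on the fixed locus is stable under $\mu_n\times\Gm$. Stratify it by the order of the stabilizer in $\Gm$. Each stratum is a punctured equivariant line bundle over its quotient by $\Gm$, so that
$$[C']=(\LL-1)[C'/\Gm].$$
Here $\hat\mu$ acts on the quotient through $\mu_n$. Hence $[C']$ only depends on $(m,k)$ modulo $N$.

The pairs $(m,k)$ are the interior lattice points of the cone spanned by $(N,0)$ and $(N,Nk_\cB)$. Translation by these vectors multiplies the contribution by $\LL^{-N\nu'}T^N$ and $\LL^{-N\nu}T^N$, respectively. We get a polynomial divided by
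$$(1-\LL^{-N\nu'}T^N)(1-\LL^{-N\nu}T^N).$$

\vspace{5pt}
The generic fibers of all these pieces are disjoint. It remains to check that they cover $X(K(m))$. A point that does not specialize to $S$ lies in the semistable part. If a point specializes to $P\in S$, then its coordinates lie in $K(mn)$, so that
$$\kappa=\min_i\val(x_i)/w_i$$
is either infinite or a positive multiple of $D/mN$. If $\kappa<\rho$, then the point lies in a neck. If not, it lies in the bubble at $P$. It then specializes either to the smooth locus, or to a singular point, where we repeat the argument. This is possible because $\cX$ is conical.
\end{proof}

\section{Bubbles and monodromy}\label{sec-mon}
\subsection{Weights as orders of periods}
The next theorem does not require the model to be conical.

\begin{theorem}\label{thm-eigen}
Let $\cX$ be an admissible model of $X$, and let $\nu$ be the weight of one of its bubbles. Then $\exp(-2\pi i\nu)$ is an eigenvalue of $\sigma$ on $H^d(X\times_KK^a,\Q_\ell)$. If $\cX$ and $\omega$ are defined by convergent power series, then there are a flat family of classes $\gamma(t)\in H_d(X_t,\Z)$ and a constant $c\neq0$ such that
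$$\int_{\gamma(t)}\omega=c\,t^\nu+o(t^\nu)\qquad(t\to0,\ t>0).$$
\end{theorem}
\begin{proof}
Assume first that $\cX$ and $\omega$ converge. We replace the formal coordinates of Lemma \ref{lem-normal} by convergent ones that agree with them to high order. As the weights are positive, this changes $F_\rho$ only by a multiple of a high power of $\tau$. We can thus do the same at each step leading to the given bubble, without changing its weight or the polynomial $f$. (The new coordinates need not be equivariant.) Then $F_\rho(x,\tau)$ is holomorphic near $\C^{d+1}\times\{0\}$, and $F_\rho(x,0)=f(x)$.

Let $\mathbb B$ be a large weighted ball. For small $\tau\neq0$, the hypersurface $V_\tau$ defined by $F_\rho$ in $\mathbb B$ maps into $X_t$. By \eqref{eq-weight}, the form $t^{-\nu}\omega$ pulls back to $e\,dx/dF_\rho$, where $e(x,0)$ is a non-zero constant. Its class on $V_0$ is non-zero by Theorem \ref{thm-period}. Lemma \ref{lem-limit} now gives the family $\gamma(t)$.

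By the regularity of the Gauss--Manin connection, every period of $\omega$ is a series in terms $t^\alpha\log^jt$, where $\exp(2\pi i\alpha)$ is an eigenvalue of the monodromy on $H_d(X_t,\C)$. So $\exp(2\pi i\nu)$ is such an eigenvalue. The characteristic polynomial is a product of cyclotomic polynomials and agrees with that of $\sigma$ \cite[\S3.1]{LN}. This proves the convergent case.

In general, we embed $\cX$ equivariantly in a projective space over $R(n)$. Gorenstein subschemes with the Hilbert polynomial of $\cX$, endowed with a generator of the dualizing sheaf, are parametrized by a complex scheme of finite type. The pair $(\cX,t^{-\nu_0}\omega)$ is an $R(n)$-point of this scheme. Its equivariance is expressed by algebraic equations on the Weil restriction to $\C[t]$. By Artin approximation \cite{Ar}, there is a convergent equivariant pair $(\cX',t^{-\nu_0}\omega')$ that is congruent to it modulo any given power of $t$. If that power is large, the generic fiber of $\cX'$ descends to a smooth $K$-variety $X'$. Moreover, convergent coordinates on $\cX'$ that approximate those on $\cX$ lead to the same $\nu$ and $f$. So the above argument applies to $X'$.

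The varieties $X$ and $X'$ are fibers of one smooth projective family over $t$-adically close $K$-points of its base. The degree $d$ cohomology of this family modulo a fixed power of $\ell$ is a finite \'etale cover of the base. By Krasner's lemma, its fibers at sufficiently close points are isomorphic Galois sets. There are only finitely many products of cyclotomic polynomials of given degree, and a fixed power of $\ell$ distinguishes them. Thus we can arrange that $X$ and $X'$ have the same eigenvalues in degree $d$.
\end{proof}

\subsection{The strong form of the monodromy property}
\begin{theorem}\label{thm-main}
Let $X$ be a smooth, projective, geometrically connected $K$-variety of dimension $d\geq2$ with a nowhere vanishing $d$-form $\omega$. If $X$ has a conical model, then $X$ has the monodromy property.

More precisely, the poles of $Z_{X,\omega}(\LL^{-s})$ are $-\nu_0$, which has order $m_0$, and simple poles $-\nu$, where $\nu$ runs through a subset of the weights of the bubbles. For each pole $s_0$, the operator $\sigma$ has a Jordan block on $H^d(X\times_KK^a,\Q_\ell)$ with eigenvalue $\exp(2\pi is_0)$ and of size at least the order of $s_0$.
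\end{theorem}
\begin{proof}
By Proposition \ref{prop-poles}, every pole other than $-\nu_0$ is simple and is minus the weight of a bubble. All such weights are covered by Theorem \ref{thm-eigen}.

For $-\nu_0$, we use \cite[3.2.3 and 3.3.3]{HN3}. These results state that the largest pole is minus the minimal weight of $\omega$, that its order is one more than the dimension of the essential skeleton, and that it gives an eigenvalue in degree $d$ with a Jordan block of at least that size. Both invariants can be computed after base change. On a resolution of $\cX$ that is an isomorphism away from $S$, the logarithmic form $t^{-\nu_0}\omega$ vanishes along all exceptional divisors, by inversion of adjunction. Hence the minimal weight is $\nu_0$, and the essential skeleton has dimension $m_0-1$.
\end{proof}

For some singularities, the hypothesis on the bubbles holds for every smoothing.

\begin{cor}
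Assume that $X$ has an admissible model such that every point of $S$ is a simple singularity or a parabolic singularity $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. Then the conclusions of Theorem \ref{thm-main} hold.
\end{cor}
\begin{proof}
These singularities are quasi-homogeneous, and the singularities of smaller Milnor number to which they deform are simple \cite{AGV}. So the model is conical.
\end{proof}

\begin{remark}\label{rem-limit}
Theorems \ref{thm-period} and \ref{thm-eigen} allow arbitrary singularities on the bubble under consideration. We need the model to be conical only to account for all the poles. At a point that is not semi-quasi-homogeneous, the cone $f_0=0$ has non-isolated singularities, and further poles can arise along its singular locus.
\end{remark}

\begin{question}
Does $X$ have the monodromy property whenever it has an admissible model?
\end{question}

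\end{document}
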